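\documentclass[12pt]{amsart}

\usepackage[lite]{amsrefs}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{stand}[thm]{Standing Hypothesis}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\secref}[1]{Section~\textup{\ref{#1}}}
\newcommand{\thmref}[1]{Theorem~\textup{\ref{#1}}}
\newcommand{\corref}[1]{Corollary~\textup{\ref{#1}}}
\newcommand{\lemref}[1]{Lemma~\textup{\ref{#1}}}
\newcommand{\propref}[1]{Proposition~\textup{\ref{#1}}}
\newcommand{\defnref}[1]{Definition~\textup{\ref{#1}}}
\newcommand{\remref}[1]{Remark~\textup{\ref{#1}}}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\flip}{flip}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
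\newcommand{\KK}{\mathcal K}
\newcommand{\BB}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\inv}{^{-1}}
\newcommand{\ip}[2]{\langle #1\mid #2\rangle}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\vnt}{\mathbin{\overline\otimes}}

\begin{document}

\title{Hopf $C^*$-algebras without Haar measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46L67; 46L05; 22D25}

\keywords{Haar weight, Hopf $C^*$-algebras, locally compact quantum groups, multiplier Hopf algebras.}

\begin{abstract}
We ask whether the Haar weights of a quantum group can be derived from its topology and its group law. We construct a separable $C^*$-algebra $A$ with a comultiplication $\Delta$ which has all of the following properties:

1. $(A,\Delta)$ is a Hopf $C^*$-algebra in the sense of Vaes and Van Daele, and both cancellation laws hold.

2. There are a bounded counit and an antipode with polar decomposition, and the coefficients of a unitary corepresentation are dense in $A$.

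3. Translation by any non-zero representation of $A$, from the left or from the right, is isometric.

4. A left or right invariant lower semi-continuous weight on $A$ takes only the values $0$ and $\infty$, and there is no regular representation.

So Haar's theorem fails for Hopf $C^*$-algebras. A second example is co-commutative and has compact open subgroups, but it has neither a Haar weight nor a dense multiplier Hopf $^*$-subalgebra.
\end{abstract}

\maketitle

\section*{Introduction}

Landstad and Van Daele observed in \cite{LVD} that no assumption about integrals is needed when one looks for multiplier Hopf $^*$-algebras inside $C_0(G)$ or $C_r^*(G)$: the elements of such a subalgebra are always integrable. The integral is borrowed from the Haar weight of the surrounding $C^*$-algebra. One would like to know whether that weight is itself forced by the comultiplication. In other words: Does Haar's theorem hold for quantum groups?

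It does for compact quantum groups \cites{W-cpt,VD-cpt} and for discrete ones \cite{VD-disc}. In the general theories of \cite{KV1} and \cite{MNW} the Haar weights are part of the definition. The survey \cite{VD-surv} singles out the removal of this assumption as perhaps the most challenging of the problems it lists.

A precise setting for the question was given by Vaes and Van Daele in \cite{VVD}, where the definition of a multiplier Hopf algebra is carried over to $C^*$-algebras. Their {\it Hopf $C^*$-algebras} include all reduced locally compact quantum groups, and the commutative ones are the algebras $C_0(G)$ with $G$ a locally compact group. Semigroups such as $\N$, which satisfy the cancellation laws and have no invariant measure, are excluded. To our knowledge it has been open whether every Hopf $C^*$-algebra has a Haar weight.

Our main result, \thmref{thm:main}, is that the answer is no. It remains no if one adds the cancellation laws, a bounded counit, a unitary antipode, a scaling group and a dense set of coefficients of unitary corepresentations. The example has no non-trivial invariant ideals, so it has no reduced version to which one could pass. It carries no invariant lower semi-continuous weight which is finite and non-zero on even one element, and it does not come from a regular or manageable multiplicative unitary.

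The construction starts from the positive quantum $ax+b$ group, see \cite{Ip}, \cite{DSSV} and \cite{DJM}, a relative of the quantum group in \cite{WZ}. It is a locally compact quantum group, although it deforms a semigroup: its translation coordinate $E$ is a positive operator. We determine its $C^*$-algebra in \secref{sec:axb}. In \secref{sec:construction} we join two copies of it whose translation coordinates satisfy
\[
E\le F\le 2E.
\]
Positivity makes these inequalities compatible with the comultiplication. They force the two copies to have the same approximate units, and this is why the algebra they generate is again a Hopf $C^*$-algebra.

The obstruction to a Haar weight is found in \secref{sec:weights}. There are two representations $\pi_1$ and $\pi_2$ such that every tensor product beginning with $\pi_1$ is disjoint from every tensor product beginning with $\pi_2$. The first factor is read off by a scattering argument, and the main tool is \lemref{lem:scatter}. The representation given by an invariant weight would have to begin with both.

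The closest earlier work is \cite{DJM}. We use the representations indexed by words which are studied there. One of the conditions under which Haar weights are obtained in \cite{DJM} is that any letter can be moved to the front of a word. In our example the first letter can never be changed.

In the last section we return to the setting of \cite{LVD}. The Kazhdan projection, which appears in \cite{LVD}*{Section~6}, gives a co-commutative Hopf $C^*$-algebra with compact open subgroups and a bounded antipode. It has no Haar weight either, and the main equivalence of \cite{LVD} fails for it.

\section{Preliminaries}\label{sec:prelim}

We write $[\,\cdot\,]$ for the closed linear span, $\iota$ for identity maps, $\KK(H)$ for the compact operators on $H$, and $\omega_{\xi,\eta}(a)=\ip{a\xi}{\eta}$. Tensor products of $C^*$-algebras are minimal. A representation $\rho$ of a $C^*$-algebra is always non-degenerate. It acts on $H_\rho$, it is extended to multipliers, and we put $\rho_{\xi,\eta}=\omega_{\xi,\eta}\circ\rho$. For a vector $\eta$, the operator $\xi\mapsto\xi\otimes\eta$ is written $1\otimes\eta$, and similarly for $\eta\otimes1$.

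\begin{defn}
A {\it positive operator} $X$ is a self-adjoint operator with spectrum in $[0,\infty)$. Its form is $q_X(\xi)=\norm{X^{1/2}\xi}^2$, with the value $\infty$ outside $D(X^{1/2})$. We write $X\le Y$ if $q_X\le q_Y$. If $D(X^{1/2})\cap D(Y^{1/2})$ is dense, the {\it form sum} $X\boxplus Y$ is the positive operator with form $q_X+q_Y$. We call $(X,Y)$ a {\it Weyl pair} if $X$ and $Y$ are positive, $X$ is injective and
\[
X^{is}YX^{-is}=e^{-s}Y\qquad\text{for all } s\in\R.
\]
\end{defn}

Recall from \cite{Kato}*{Chapter~VI} that
\begin{equation}\label{resolvent}
X\le Y\iff (1+Y)\inv\le(1+X)\inv.
\end{equation}
If $X\le Y$ and $K$ is positive and injective, then $K\otimes X\le K\otimes Y$, as one sees by diagonalizing $K$.

\begin{lem}\label{lem:limit}
The form sum of a Weyl pair $(X,Y)$ exists. If $Y$ is injective and $f\in C_0[0,\infty)$, then $f(X\boxplus\lambda Y)\to f(X)$ and $f(\lambda X\boxplus Y)\to f(Y)$ strongly as $\lambda\downarrow0$.
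\end{lem}
\begin{proof}
The kernel of $Y$ reduces $X$, so we may assume that $Y$ is injective. By the Stone--von Neumann theorem the pair is then a multiple of the Schr\"odinger pair on $L^2(\R)$, and the Gaussians show that $D(X^{1/2})\cap D(Y^{1/2})$ is dense. This space is invariant under $X^{it}$ and $Y^{it}$, so it is a core for both $X^{1/2}$ and $Y^{1/2}$. The theorem on decreasing forms \cite{Kato}*{Theorem~VIII.3.11} now gives strong convergence of the resolvents.
\end{proof}

The next lemma says that under the flow generated by a form sum, one of the two summands dies out.

\begin{lem}\label{lem:scatter}
Let $(X,Y)$ be a Weyl pair and $T=X\boxplus Y$. Then
\[
\lim_{s\to+\infty}q_Y(T^{-is}\xi)=0\qquad\text{for all }\xi\in D(T^{1/2}).
\]
\end{lem}
\begin{proof}
Note that $T\ge X$ is injective. Again we may assume that $Y$ is injective. The unitaries $e^{it^2/2}Y^{it}X^{-it}$ form a one-parameter group, which we write as $Z^{it}$ with $Z$ positive and injective. Conjugation by $Z^{it}$ multiplies both $X$ and $Y$ by $e^t$. It therefore multiplies $T$ by $e^t$, and this can be rewritten as
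\begin{equation}\label{TZ}
T^{is}ZT^{-is}=e^{-s}Z.
\end{equation}

Take $\xi\in D(T^{1/2})$ and let $P$ be the spectral projection of $Z$ for a compact subset of $(0,\infty)$. Both sides of
\[
PY^{it}\xi=e^{-it^2/2}PZ^{it}X^{it}\xi
\]
extend continuously to the strip $-1/2\le\operatorname{Im}t\le0$, and analytically to its interior. At $t=-i/2$ we get $\norm{PY^{1/2}\xi}=\norm{Z^{1/2}PX^{1/2}\xi}$. Letting $P$ increase to $1$ gives $X^{1/2}\xi\in D(Z^{1/2})$ and $q_Y(\xi)=\norm{Z^{1/2}X^{1/2}\xi}^2$.

Since $T^{1/2}$ has dense range, it follows that
\[
UT^{1/2}\xi=(1+Z)^{1/2}X^{1/2}\xi
\]
defines an isometry $U$. It commutes with $Z^{it}$, because $T$ and $X$ are scaled by the same factor. With $h(z)=(z/(1+z))^{1/2}$ we find
\[
q_Y(\xi)=\norm{h(Z)UT^{1/2}\xi}^2=\norm{h(Z)T^{1/2}\xi}^2.
\]
By \eqref{TZ} we then have $q_Y(T^{-is}\xi)=\norm{h(e^{-s}Z)T^{1/2}\xi}^2$. This tends to $0$ by dominated convergence.
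\end{proof}

\section{Hopf $C^*$-algebras}\label{sec:Hopf}

A {\it comultiplication} on a $C^*$-algebra $A$ is a non-degenerate coassociative $^*$-homomorphism $\Delta:A\to M(A\otimes A)$. The {\it cancellation laws} are
\[
[\Delta(A)(1\otimes A)]=A\otimes A=[\Delta(A)(A\otimes1)].
\]
We let $A\otimes_hA$ be the Haagerup tensor product. It embeds in $A\otimes A$, and its elements are the sums $\sum a_k\otimes b_k$ with $\sum a_ka_k^*$ and $\sum b_k^*b_k$ norm convergent, see \cite{VVD}*{Section~1}. The following definition is from \cite{VVD}.

\begin{defn}
$(A,\Delta)$ is a {\it Hopf $C^*$-algebra} if the maps
\[
T_1(a\otimes b)=\Delta(a)(1\otimes b),\qquad T_2(a\otimes b)=(a\otimes1)\Delta(b)
\]
take values in $A\otimes A$ and their continuous extensions to $A\otimes_hA$ are injective.
\end{defn}

\begin{stand}
In this section $(A,\Delta)$ satisfies the cancellation laws. Then $\omega*a=(\iota\otimes\omega)\Delta(a)$ and $(\omega\otimes\iota)\Delta(a)$ belong to $A$ for $a\in A$, $\omega\in A^*$. For representations $\sigma,\rho$ of $A$ we put $\sigma\times\rho=(\sigma\otimes\rho)\Delta$. The {\it translations} by $\rho$ are the $^*$-homomorphisms $(\rho\otimes\iota)\Delta$ and $(\iota\otimes\rho)\Delta$.
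\end{stand}

We shall ask for a counit and an antipode in a strong form.

\begin{defn}\label{defn:antipode}
A {\it bounded counit} is a character $\varepsilon$ of $A$ with $(\varepsilon\otimes\iota)\Delta=\iota=(\iota\otimes\varepsilon)\Delta$. An {\it antipode with polar decomposition} is a map $S=R\tau_{-i/2}$ with the following properties.
\begin{enumerate}
\item $R$ is an involutive $^*$-anti-automorphism of $A$, and $\tau$ is a pointwise norm continuous one-parameter group of $^*$-auto\-mor\-phisms commuting with $R$.
\item $\Delta R=\flip\circ(R\otimes R)\Delta$ and $\Delta\tau_t=(\tau_t\otimes\tau_t)\Delta$.
\item There is a unitary $U\in M(\KK(H_U)\otimes A)$ with $(\iota\otimes\Delta)U=U_{12}U_{13}$ whose {\it coefficients} $(\omega\otimes\iota)U$, $\omega\in\BB(H_U)_*$, lie in $A$, form a core for $S$ and satisfy
\begin{equation}\label{SU}
S((\omega\otimes\iota)U)=(\omega\otimes\iota)(U^*).
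\end{equation}
\end{enumerate}
\end{defn}

In this situation the coefficients of $U$ are dense in $A$. For the matrix entries of $U$ one has the usual law $\sum_lS(u_{kl})u_{lm}=\delta_{km}1=\sum_lu_{kl}S(u_{lm})$.

\begin{defn}
A weight $\varphi$ on $A$ is {\it left invariant} if
\[
\varphi((\omega\otimes\iota)\Delta(a))=\varphi(a)
\]
for all states $\omega$ and all $a\ge0$ with $\varphi(a)<\infty$. A {\it left Haar weight} is a non-zero, densely defined, lower semi-continuous left invariant weight. A {\it left regular representation} is a non-zero representation $\rho$ together with a unitary $W\in M(A\otimes\KK(H_\rho))$ such that
\[
(\iota\otimes\rho)\Delta(a)=W^*(1\otimes\rho(a))W\qquad\text{for all } a\in A.
\]
The right-handed notions are obtained by flipping $\Delta$.
\end{defn}

We do not require Haar weights to be faithful or KMS. Each of the two $C^*$-algebras of a regular \cite{BS} or manageable \cite{W-mu} multiplicative unitary has a left or a right regular representation.

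The next lemma is the usual construction of the regular representation, as in \cite{KV1}. We include the proof because the weight need not be densely defined.

\begin{lem}\label{lem:absorb}
Let $\varphi$ be a lower semi-continuous left invariant weight with GNS representation $\rho$. Then $\rho$ is equivalent to a subrepresentation of $\sigma\times\rho$ for every non-zero representation $\sigma$.
\end{lem}
\begin{proof}
Let $\Lambda$ be the GNS map and take $a$ with $\varphi(a^*a)<\infty$. If $e$ runs through an approximate unit, then
\[
\norm{\Lambda(a)-\Lambda(ea)}^2\le\varphi(a^*a)-\varphi(a^*ea)\to0,
\]
so $\rho$ is non-degenerate.

Fix a unit vector $\xi$ and an orthonormal basis $(e_k)$ in $H_\sigma$, and put $a_k=(\sigma_{\xi,e_k}\otimes\iota)\Delta(a)$. Since $\Delta(a)(A\otimes1)\subset A\otimes A$, the $a_k$ are the coordinates of an element of the Hilbert module $H_\sigma\otimes A$. So $\sum a_k^*a_k$ converges in norm, with sum $(\sigma_{\xi,\xi}\otimes\iota)\Delta(a^*a)$. Invariance and lower semi-continuity give $\sum\varphi(a_k^*a_k)=\varphi(a^*a)$. Hence
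\[
\Lambda(a)\mapsto\sum_ke_k\otimes\Lambda(a_k)
\]
extends to an isometry from $H_\rho$ into $H_\sigma\otimes H_\rho$.

For $b\in A$ put $b_{kl}=(\sigma_{e_l,e_k}\otimes\iota)\Delta(b)$. If $I$ is a finite set and $r=(ba)_k-\sum_{l\in I}b_{kl}a_l$, then $r^*r\le\norm b^2\sum_{l\notin I}a_l^*a_l$. Therefore $\Lambda((ba)_k)=\sum_l\rho(b_{kl})\Lambda(a_l)$. This says that the isometry intertwines $\rho$ with $\sigma\times\rho$.
\end{proof}

The injectivity of $T_1$ will be checked one representation at a time. Call a family $(a_k)$ in a $C^*$-algebra a {\it row} if the finite sums $\sum a_ka_k^*$ are uniformly bounded.

\begin{defn}
A representation $\rho$ of $A$ is {\it cancellable} if for every row $(a_k)$ in $A$ and all $\eta_k\in H_\rho$ with $\sum\norm{\eta_k}^2<\infty$ we have
\begin{equation}\label{cancellable}
\sum_k\rho_{\eta_k,\zeta}*a_k=0\text{ for all }\zeta
\ \Longrightarrow\
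\sum_k\ip{\eta_k}{\zeta}a_k=0\text{ for all }\zeta.
\end{equation}
\end{defn}

Both sums converge unconditionally in norm, because a partial sum over a set $I$ is bounded by a constant times $\norm\zeta(\sum_{k\in I}\norm{\eta_k}^2)^{1/2}$.

\begin{lem}\label{lem:cancellable}
\begin{enumerate}
\item If $\sigma$ and $\rho$ are cancellable, so is $\sigma\times\rho$.
\item Suppose that the cancellable representations separate the elements of $A$, and that $\Delta R=\flip\circ(R\otimes R)\Delta$ for some $^*$-anti-automorphism $R$. Then $(A,\Delta)$ is a Hopf $C^*$-algebra.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), assume the left side of \eqref{cancellable} for $\sigma\times\rho$. Write $\eta_k=\sum_l\eta_{kl}\otimes e_l$, where $(e_l)$ is an orthonormal basis of $H_\rho$. Fix $\zeta'\in H_\rho$ and put $a_{kl}=\rho_{e_l,\zeta'}*a_k$. This is a row, since $\sum_la_{kl}a_{kl}^*\le\rho_{\zeta',\zeta'}*(a_ka_k^*)$. By coassociativity, the assumption for the vector $\zeta\otimes\zeta'$ reads $\sum_{k,l}\sigma_{\eta_{kl},\zeta}*a_{kl}=0$. As $\sigma$ is cancellable,
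\[
0=\sum_{k,l}\ip{\eta_{kl}}{\zeta}a_{kl}=\sum_k\rho_{\eta_k',\zeta'}*a_k,
\qquad\text{where }\eta_k'=\sum_l\ip{\eta_{kl}}{\zeta}e_l.
\]
This holds for all $\zeta'$, and $\rho$ is cancellable. So $\sum_k\ip{\eta_k}{\zeta\otimes\zeta'}a_k=0$ for all $\zeta$ and $\zeta'$, which is enough.

For (2), suppose $z=\sum a_k\otimes b_k\in A\otimes_hA$ and $T_1z=0$. Let $\rho$ be cancellable and apply $\iota\otimes\rho_{\eta,\zeta}$. We get the left side of \eqref{cancellable} with $\eta_k=\rho(b_k)\eta$, so $(\iota\otimes\rho_{\eta,\zeta})z=0$. It follows that $z=0$. The map $a\otimes b\mapsto R(b)\otimes R(a)$ is an isometric bijection of $A\otimes_hA$, and composing $T_2$ with it gives $\flip\circ(R\otimes R)T_1$. So $T_2$ is injective too.
\end{proof}

A {\it locally compact quantum group} is a von Neumann algebra $M$ with a normal unital comultiplication and with left and right invariant normal semi-finite faithful weights. Let $M$ act on the GNS space $H_\psi$ of the right Haar weight $\psi$, with GNS map $\Lambda$, and let $\widehat M$ be the dual. We need the following facts from \cite{KV1} and \cite{KV2}.
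\begin{itemize}
\item[(Q1)] There is a unitary $V\in\widehat M'\vnt M$ with $\Delta(a)=V(a\otimes1)V^*$ for $a\in M$. If $\psi(a^*a)<\infty$ and $\omega\in M_*$, then $(\iota\otimes\omega)(V)\Lambda(a)=\Lambda(\omega*a)$.
\item[(Q2)] The closed span of the coefficients $(\omega\otimes\iota)V$ is a weakly dense $C^*$-subalgebra of $M$, the {\it reduced $C^*$-algebra}. On it, $\Delta$ is a comultiplication with the cancellation laws, and \defnref{defn:antipode}(1)--(3) holds with $U=V$.
\item[(Q3)] $R$ and $\tau_t$ extend normally to $M$ and commute with every automorphism of $(M,\Delta)$. The set of coefficients of $V$ is $\tau$-invariant.
\item[(Q4)] $M'\widehat M$ spans a $\sigma$-weakly dense subspace of $\BB(H_\psi)$.
\end{itemize}
The last one is \cite{VVD2}*{Proposition~2.5}, conjugated by the modular conjugation of $M$.

\begin{lem}\label{lem:lcqg}
If $\rho$ is a normal representation of a locally compact quantum group $M$, then \eqref{cancellable} holds for all rows in $M$.
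\end{lem}
\begin{proof}
Put $V_\rho=(\iota\otimes\rho)V$ and
\[
\Phi(T)=\sum_k(a_kT\otimes1)V_\rho^*(1\otimes\eta_k)\qquad\text{for }T\in\BB(H_\psi).
\]
The sum converges uniformly for $\norm T\le1$, so $\Phi$ is normal. The left side of \eqref{cancellable} says that $\Phi(1)=0$. For $x\in M'$ and $y\in\widehat M$ we have $\Phi(xy)=(x\otimes1)\Phi(1)y$, so $\Phi=0$ by (Q4). Operators $T$ of rank one now give $V_\rho^*(1\otimes\eta)=0$ for $\eta=\sum_k\ip{a_k\xi}{\xi'}\eta_k$ and all $\xi,\xi'\in H_\psi$. So these vectors $\eta$ vanish, and this is the right side of \eqref{cancellable}.
\end{proof}

\section{The positive quantum $ax+b$ group}\label{sec:axb}

On $H_0=L^2(\R)$ define injective positive operators $E_0$ and $K_0$ by
\[
(E_0\xi)(x)=e^x\xi(x),\qquad (K_0^{it}\xi)(x)=\xi(x+t).
\]
Then $K_0^{it}E_0K_0^{-it}=e^tE_0$. So $(E_0,K_0)$ is a Weyl pair, and so is $(E_0\otimes1,K_0\otimes Y)$ for every positive operator $Y$. The operators $E_0$ and $K_0$ generate $M_0=\BB(H_0)$.

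Our starting point is the following known result. It is the case $\mathfrak{sl}_2$ of \cite{DJM}*{Theorem~1}, for one value of the deformation parameter. Earlier treatments of this case are in \cite{Ip} and \cite{DSSV}.

\begin{thm}\label{thm:axb}
There is a normal unital $^*$-homomorphism $\Delta_0:M_0\to M_0\vnt M_0$ with
\[
\Delta_0(K_0)=K_0\otimes K_0,\qquad\Delta_0(E_0)=E_0\otimes1\boxplus K_0\otimes E_0,
\]
and $(M_0,\Delta_0)$ is a locally compact quantum group.
\end{thm}

Let $A_0$ be its reduced $C^*$-algebra, and let $V$, $R_0$, $\tau^0$ be as in (Q1)--(Q3). For $\lambda>0$ let $\theta_\lambda$ be conjugation by $K_0^{i\log\lambda}$. This is an automorphism of $(M_0,\Delta_0)$ which fixes $K_0$ and sends $E_0$ to $\lambda E_0$.

\begin{prop}\label{prop:A0}
$A_0=[f(E_0)g(K_0)\mid f\in C_0[0,\infty),\ g\in C_0(0,\infty)]$.
\end{prop}
\begin{proof}
Call the right side $D$. It is an image of $C_0[0,\infty)\rtimes\R$, hence a $C^*$-algebra. The products with $f(0)=0$ have closed span $\KK=\KK(H_0)$, and $D/\KK$ is commutative.

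{\it Claim 1:} $A_0=[(\omega\otimes\iota)\Delta_0(a)\mid a\in\KK,\ \omega\in(M_0)_*]$.

Write $\psi=\Tr(Q\,\cdot\,)$ with $Q$ positive and injective. Let $\mathcal F$ consist of the finite rank operators $a$ with $a=PaP$, where $P$ is the spectral projection of $Q$ for some compact subset of $(0,\infty)$. By (Q1),
\[
(\omega_{\Lambda(a),\Lambda(b)}\otimes\iota)V=(\Tr(Qb^*\,\cdot\,)\otimes\iota)\Delta_0(a)
\qquad\text{for }a,b\in\mathcal F.
\]
Now $\mathcal F$ is dense in $\KK$, $\Lambda(\mathcal F)$ is dense in $H_\psi$, and the functionals $\Tr(Qb^*\,\cdot\,)$ are dense in $(M_0)_*$. The claim follows.

{\it Claim 2:} $A_0=[f(E_0)g(K_0)\mid f\in\mathcal E,\ g\in C_0(0,\infty)]$, where $\mathcal E$ is the set of functions
\[
f(s)=\ip{h(E_0\boxplus sK_0)\xi}{\eta}\qquad\text{with } h\in C_0(0,\infty),\ \xi,\eta\in H_0.
\]

In Claim 1 we may take $a=h(E_0)g(K_0)$ and $\omega=\omega_{\xi,\eta}$. Then
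\[
(\omega\otimes\iota)\Delta_0(a)=(\eta\otimes1)^*\,h(\Delta_0(E_0))\,g(K_0\otimes K_0)(\xi\otimes1).
\]
The functions $g(st)g'(s)$ span a dense subspace of $C_0((0,\infty)^2)$. So the operators $g(K_0\otimes K_0)(\xi\otimes1)$ have the same closed span as the operators $(\xi\otimes1)g(K_0)$. Diagonalizing $E_0$ in the second factor gives $(\eta\otimes1)^*h(\Delta_0(E_0))(\xi\otimes1)=f(E_0)$. This proves the claim.

A function $f\in\mathcal E$ is continuous on $(0,\infty)$, because $E_0\boxplus e^{-t}K_0=E_0^{it}(E_0\boxplus K_0)E_0^{-it}$. It vanishes at $\infty$, by \eqref{resolvent} and $E_0\boxplus sK_0\ge sK_0$. By \lemref{lem:limit} it has the limit $\ip{h(E_0)\xi}{\eta}$ at $0$. So $A_0\subset D$. Being weakly dense, $A_0$ is irreducible and contains a non-zero commutator, which must be compact. Hence $\KK\subset A_0$. Since $f(0)\ne0$ for some $f\in\mathcal E$, we get $A_0=D$.
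\end{proof}

A representation $\rho$ of $A_0$ therefore gives a positive operator $\rho(E_0)$ and an injective positive operator $\rho(K_0)$ with $\rho(f(E_0)g(K_0))=f(\rho(E_0))g(\rho(K_0))$. As $\lambda\downarrow0$, the maps $\theta_\lambda$ converge pointwise strongly on $A_0$ to the representation
\[
\kappa(f(E_0)g(K_0))=f(0)g(K_0).
\]
So for $s>0$ we have characters $\chi_s(f(E_0)g(K_0))=f(0)g(s)$, which factor through $\kappa$.

\begin{lem}\label{lem:coproduct}
\begin{enumerate}
\item $(\iota\otimes\chi_s)\Delta_0$ sends $(E_0,K_0)$ to $(E_0,sK_0)$, and $(\chi_s\otimes\iota)\Delta_0$ sends it to $(sE_0,sK_0)$.
\item For every representation $\rho$ of $A_0$, the representation $(\iota\otimes\rho)\Delta_0$ sends $E_0$ to $E_0\otimes1\boxplus K_0\otimes\rho(E_0)$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $(\iota\otimes\theta_\lambda)(m)\to(\iota\otimes\kappa)(m)$ strongly for $m\in A_0\otimes A_0$. Since $\iota\otimes\kappa$ is non-degenerate, the same holds for multipliers $m$. We can argue in the same way in the first leg. For $m=\Delta_0(f(E_0))$, \lemref{lem:limit} gives
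\[
(\iota\otimes\kappa)(m)=f(E_0)\otimes1,\qquad(\kappa\otimes\iota)(m)=f(K_0\otimes E_0).
\]
Together with $\Delta_0(K_0^{it})=K_0^{it}\otimes K_0^{it}$ this proves (1). It also proves (2) if $\rho$ vanishes on $\KK(H_0)$, for then $\rho(E_0)=0$ and $\rho$ factors through $\kappa$. A general $\rho$ is the direct sum of such a representation and a multiple of the identity representation. For the latter, (2) is contained in \thmref{thm:axb}.
\end{proof}

\section{A Hopf $C^*$-algebra with two comparable generators}\label{sec:construction}

\begin{defn}
A {\it word} is a sequence $w=v_1\cdots v_n$ with $n\ge1$ and $v_k\in\{1,2\}$. Put $H_w=H_0^{\otimes n}$ and $N=\prod_w\BB(H_w)$, acting on $\bigoplus_wH_w$. Let $\pi_w:N\to\BB(H_w)$ be the coordinate maps. Concatenation of words gives a normal unital coassociative $^*$-homomorphism
\[
\Delta:N\to N\vnt N,\qquad(\pi_u\otimes\pi_w)\Delta=\pi_{uw}.
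\]
Let $\Delta_0^{(n)}:M_0\to\BB(H_0^{\otimes n})$ be the iterated comultiplication, with $\Delta_0^{(1)}=\iota$. Define normal unital embeddings $\alpha,\beta:M_0\to N$ by
\[
\pi_w\alpha=\Delta_0^{(n)},\qquad
\pi_w\beta=(\theta_{v_1}\otimes\cdots\otimes\theta_{v_n})\Delta_0^{(n)}.
\]
From now on, $A$ is the $C^*$-algebra generated by $\alpha(A_0)$ and $\beta(A_0)$. We put
\[
E=\alpha(E_0),\qquad F=\beta(E_0),\qquad K=\alpha(K_0)=\beta(K_0).
\]
\end{defn}

The algebra $A$ is separable, and the $\pi_w$ restrict to a separating family of representations of $A$. Coassociativity of $\Delta_0$ gives
\begin{equation}\label{intertwine}
\Delta\alpha=(\alpha\otimes\alpha)\Delta_0,\qquad\Delta\beta=(\beta\otimes\beta)\Delta_0.
\end{equation}

\begin{lem}\label{lem:comparable}
We have $E\le F\le2E$, and $[\alpha(A_0)A]=A=[\beta(A_0)A]$.
\end{lem}
\begin{proof}
For a letter $v$ and a word $w$ we have $\pi_v(E)=E_0$, $\pi_v(F)=vE_0$ and
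\[
\pi_{vw}(E)=E_0\otimes1\boxplus K_0\otimes\pi_w(E),\quad
\pi_{vw}(F)=vE_0\otimes1\boxplus K_0\otimes\pi_w(F).
\]
The inequalities follow by induction on the length of the word.

Put $r=(1+E)\inv$ and $r'=(1+F)\inv$, and let $C$ be the $C^*$-algebra they generate. By \eqref{resolvent} we have $r'\le r\le2r'$. A positive functional on $C$ which vanishes on one of $r,r'$ vanishes on both, and is then zero. So both elements are strictly positive in $C$, that is, $[rC]=C=[r'C]$.

Conjugation by $K^{it}$ multiplies $E$ and $F$ by $e^t$, so it defines a continuous action of $\R$ on $C$. Put $C_K=\{g(K)\mid g\in C_0(0,\infty)\}$. Then $D=[CC_K]=[C_KC]$ is a $C^*$-algebra, and it contains $A$ by \propref{prop:A0}. Moreover
\[
[\alpha(A_0)D]\supset[C_K\,r\,C\,C_K]=D.
\]
So an approximate unit of $\alpha(A_0)$ is one for $D$, and in particular for $A$. For $\beta$ we use $r'$ in place of $r$.
\end{proof}

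Thus $\alpha$ and $\beta$ map $M(A_0)$ into $M(A)$. Every representation $\rho$ of $A$ gives positive operators $\rho(E)=\rho\alpha(E_0)$, $\rho(F)=\rho\beta(E_0)$ and $\rho(K)$. The inequalities between the resolvents hold in $M(A)$, so
\begin{equation}\label{comparable}
\rho(E)\le\rho(F)\le2\rho(E).
\end{equation}

The next argument is the one familiar from free products of compact quantum groups \cite{Wang}. \lemref{lem:comparable} takes the place of the common unit.

\begin{prop}\label{prop:cancel}
$\Delta$ restricts to a comultiplication on $A$ which satisfies the cancellation laws.
\end{prop}
\begin{proof}
By \eqref{intertwine} and \lemref{lem:comparable} we have $\Delta(A)\subset M(A\otimes A)$. If $A_1$ is $\alpha(A_0)$ or $\beta(A_0)$, then (Q2) gives
\[
[\Delta(A_1)(1\otimes A)]=[\Delta(A_1)(1\otimes A_1A)]=[(1\otimes A)(A_1\otimes1)].
\]
If each of $A_1,\dots,A_n$ is one of these two algebras, we get by induction
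\[
[\Delta(A_1\cdots A_n)(1\otimes A)]=[(1\otimes A)(A_1\cdots A_n\otimes1)].
\]
So $[\Delta(A)(1\otimes A)]=A\otimes A$. The other law is proved in the same way. It follows that $\Delta$ is non-degenerate, and coassociativity is inherited from $N$.
\end{proof}

\begin{prop}\label{prop:antipode}
$(A,\Delta)$ has an antipode with polar decomposition.
\end{prop}
\begin{proof}
Let $\overline w$ be the word $w$ read backwards, and let the unitary $\Sigma$ reverse the order of the tensor factors. Define $R$ and $\tau_t$ on $N$ by
\begin{align*}
\pi_w(R(a))&=(R_0\otimes\cdots\otimes R_0)(\Sigma\,\pi_{\overline w}(a)\Sigma),\\
\pi_w(\tau_t(a))&=(\tau^0_t\otimes\cdots\otimes\tau^0_t)(\pi_w(a)).
\end{align*}
The maps $R_0$ and $\tau^0_t$ commute with $\theta_2$ by (Q3). So $R\gamma=\gamma R_0$ and $\tau_t\gamma=\gamma\tau_t^0$ for $\gamma=\alpha,\beta$. Hence $R$ and $\tau_t$ preserve $A$. Conditions (1) and (2) of \defnref{defn:antipode} hold on the generators, and therefore on $A$.

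Put $S=R\tau_{-i/2}$. It is closed, its domain is an algebra, and it is anti-multiplicative. For $\gamma_1,\dots,\gamma_n\in\{\alpha,\beta\}$ consider the unitary corepresentation
\[
((\iota\otimes\gamma_1)V)_{1,n+1}\cdots((\iota\otimes\gamma_n)V)_{n,n+1},
\]
and let $U$ be the direct sum of all these, with $n\ge1$. A product functional on one summand gives a coefficient $\gamma_1(x_1)\cdots\gamma_n(x_n)$, where the $x_k$ are coefficients of $V$. For such a functional, \eqref{SU} follows from (Q2) and anti-multiplicativity. By continuity and closedness, all coefficients of $U$ lie in the domain of $S$ and satisfy \eqref{SU}. The span of the products above is dense in $A$, and it is $\tau$-invariant by (Q3). It is therefore a core for $\tau_{-i/2}$.
\end{proof}

\begin{prop}\label{prop:translations}
$(A,\Delta)$ has a bounded counit. For every non-zero representation $\rho$, both translations by $\rho$ are injective.
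\end{prop}
\begin{proof}
If $a=f(E)g(K)$ or $a=f(F)g(K)$, then
\begin{equation}\label{contract}
\lim_{t\to-\infty}\rho(K^{it}aK^{-it})=\overline a(\rho(K))\qquad\text{strongly,}
\end{equation}
where $\overline a=f(0)g$. The same holds for the adjoints of these elements. Bounded strong limits respect products. Taking first the identity representation for $\rho$, we see that $a\mapsto\overline a$ extends to a $^*$-homomorphism from $A$ to $C_0(0,\infty)$. Then \eqref{contract} holds for all $a\in A$ and all $\rho$.

We get characters $\chi_s(a)=\overline a(s)$ of $A$, which restrict to the earlier ones on both copies of $A_0$. By \eqref{intertwine} and \lemref{lem:coproduct}, the two translations by $\chi_s$ send $(E,F,K)$ to $(E,F,sK)$ and to $(sE,sF,sK)$. So $\chi_1$ is a counit, and these translations are automorphisms of $A$, with inverses given by $\chi_{1/s}$.

Now let $\rho\ne0$ and choose $s>0$ in the spectrum of $\rho(K)$. By \eqref{contract}, $|\chi_s(b)|\le\norm{\rho(b)}$ for all $b\in A$. Suppose $(\rho\otimes\iota)\Delta(a)=0$. Then $\rho(\omega*a)=0$, and hence $\chi_s(\omega*a)=0$, for all $\omega\in A^*$. So $(\chi_s\otimes\iota)\Delta(a)=0$ and $a=0$. The other translation is treated in the same way.
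\end{proof}

\begin{rem}
Let $I\ne A$ be a closed ideal with $\omega*I\subset I$ for all $\omega\in A^*$. If $\rho$ has kernel $I$, then $(\rho\otimes\iota)\Delta$ vanishes on $I$, so $I=0$. The same holds on the other side. In this respect $A$ behaves like $C_0(G)$ and $C_r^*(G)$, and not like the full $C^*$-algebra of a non-amenable group.
\end{rem}

\begin{thm}\label{thm:Hopf}
$(A,\Delta)$ is a Hopf $C^*$-algebra.
\end{thm}
\begin{proof}
We have $\pi_{uw}=\pi_u\times\pi_w$. By \lemref{lem:cancellable} and \propref{prop:antipode} it suffices to show that $\pi_v$ is cancellable for a single letter $v$.

Let $u$ be any word. Since $\theta_v$ is an automorphism of $(M_0,\Delta_0)$, the identity
\begin{equation}\label{merge}
\pi_{uvv}(a)=(\iota\otimes\Delta_0)\pi_{uv}(a)
\end{equation}
holds on $\alpha(A_0)$ and on $\beta(A_0)$, hence on $A$. Assume the left side of \eqref{cancellable} for $\rho=\pi_v$. Let $\omega$ be a normal state of $\BB(H_u)$. The elements $t_k=(\omega\otimes\iota)\pi_{uv}(a_k)$ form a row in $M_0$. Applying $(\omega\otimes\iota)\pi_{uv}$ to the assumption and using \eqref{merge}, we get
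\[
\sum_k(\iota\otimes\omega_{\eta_k,\zeta})\Delta_0(t_k)=0\qquad\text{for all }\zeta\in H_0.
\]
By \lemref{lem:lcqg}, $\sum_k\ip{\eta_k}{\zeta}t_k=0$. So the element $c=\sum_k\ip{\eta_k}{\zeta}a_k$ of $A$ satisfies $\pi_{uv}(c)=0$ for every word $u$. This means that $(\iota\otimes\pi_v)\Delta(c)=0$, and \propref{prop:translations} gives $c=0$.
\end{proof}

\section{Invariant weights}\label{sec:weights}

We show next that the first letter of a word is determined by the corresponding representation. The same is true if the rest of the word is replaced by an arbitrary representation of $A$.

\begin{defn}
Let $v\in\{1,2\}$. A representation $\sigma$ of $A$ {\it begins with $v$} if $\sigma(E)$ is injective and
\[
\lim_{s\to+\infty}q_{\sigma(F)}\bigl(\sigma(E)^{-is}\xi\bigr)=v\,q_{\sigma(E)}(\xi)
\qquad\text{for all }\xi\in D(\sigma(E)^{1/2}).
\]
\end{defn}

This property is invariant under unitary equivalence. It passes to subrepresentations, since an invariant subspace reduces both $\sigma(E)$ and $\sigma(F)$. A non-zero representation cannot begin with both letters, because $q_{\sigma(E)}(\xi)>0$ for $\xi\ne0$.

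\begin{prop}\label{prop:letter}
For every representation $\rho$ of $A$, the representation $\pi_v\times\rho$ begins with $v$.
\end{prop}
\begin{proof}
Put $\sigma=\pi_v\times\rho$ and
\[
X=E_0\otimes1,\qquad Y=K_0\otimes\rho(E),\qquad Y'=K_0\otimes\rho(F).
\]
By \eqref{intertwine} we have $\sigma\alpha=(\iota\otimes\rho\alpha)\Delta_0$ and $\sigma\beta=(\theta_v\otimes\rho\beta)\Delta_0$. So \lemref{lem:coproduct} gives
\[
\sigma(E)=X\boxplus Y,\qquad\sigma(F)=vX\boxplus Y'.
\]
In particular $\sigma(E)$ is injective. From \eqref{comparable} we get $Y\le Y'\le2Y$. For both values of $v$ it follows that
\[
|q_{\sigma(F)}(\eta)-v\,q_{\sigma(E)}(\eta)|=|q_{Y'}(\eta)-v\,q_Y(\eta)|\le q_Y(\eta)
\]
whenever $\eta\in D(\sigma(E)^{1/2})$. Take $\eta=\sigma(E)^{-is}\xi$. Then $q_{\sigma(E)}(\eta)=q_{\sigma(E)}(\xi)$, while $q_Y(\eta)\to0$ by \lemref{lem:scatter}.
\end{proof}

\begin{cor}\label{cor:disjoint}
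For all representations $\rho$ and $\rho'$ of $A$, the representations $\pi_1\times\rho$ and $\pi_2\times\rho'$ are disjoint. So are $\rho\times\pi_1$ and $\rho'\times\pi_2$.
\end{cor}
\begin{proof}
A common subrepresentation of the first two would begin with both letters. For the second statement let $\rho^c(a)$ be the transpose of $\rho(R(a))$. This operation preserves disjointness, and $(\sigma\times\rho)^c\cong\rho^c\times\sigma^c$. Also $\pi_v^c\cong\pi_v$, since $\pi_vR=R_0\pi_v$ and every $^*$-automorphism of $\BB(H_0)$ is inner.
\end{proof}

We can now state the main result.

\begin{thm}\label{thm:main}
The separable $C^*$-algebra $A$ and its comultiplication $\Delta$ have the following properties.
\begin{enumerate}
\item $(A,\Delta)$ is a Hopf $C^*$-algebra and satisfies the cancellation laws.
\item It has a bounded counit and an antipode with polar decomposition.
\item All translations by non-zero representations are isometric.
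\item Every lower semi-continuous weight on $A$ which is left or right invariant takes only the values $0$ and $\infty$. In particular there is no left or right Haar weight.
\item There is no left or right regular representation.
\end{enumerate}
\end{thm}
\begin{proof}
Parts (1)--(3) were proved in \secref{sec:construction}.

Let $\varphi$ be a lower semi-continuous left invariant weight with GNS representation $\rho$. By \lemref{lem:absorb}, $\rho$ is contained in both $\pi_1\times\rho$ and $\pi_2\times\rho$. So $H_\rho=0$ by \corref{cor:disjoint}. This means that $\varphi(a^*a)=0$ whenever it is finite. If $\varphi$ is also densely defined, lower semi-continuity gives $\varphi=0$. A right invariant weight becomes left invariant when it is composed with $R$. This proves (4).

If $(\rho,W)$ were a left regular representation, the unitary $(\pi_v\otimes\iota)W$ would make $\pi_v\times\rho$ equivalent to a multiple of $\rho$, for both $v=1$ and $v=2$. This contradicts \corref{cor:disjoint}. The second half of that corollary excludes right regular representations.
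\end{proof}

\begin{rem}\label{rem:scope}
\thmref{thm:main} shows that no set of axioms which follows from (1)--(3) can imply the existence of a Haar weight. This includes the axioms of \cite{VVD}, and those of \cite{MNW} which do not mention the weight. It does not rule out every conceivable axiom. For instance, in a reduced locally compact quantum group the map $(\omega\otimes\iota)\Delta$ is faithful for every state $\omega$. This is stronger than (3), and we do not claim it for $A$. We do not know whether this condition, together with (1) and (2), forces a Haar weight.
\end{rem}

\section{Kazhdan groups}\label{sec:kazhdan}

One might hope that Haar's theorem survives when the antipode is bounded, or when there is a compact open subgroup. We end by showing that it does not. As in \cite{LVD}, a non-zero projection $p$ is {\it group-like} if $\Delta(p)(1\otimes p)=\Delta(p)(p\otimes1)=p\otimes p$. The central group-like projections in the $C^*$-algebra play the role of compact open subgroups.

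The example is an infinite tensor product taken along Kazhdan projections \cite{AW}. Infinite tensor products along projections occur for quantum groups in \cite{BSV}, and property (T) was used to produce unusual completions in \cite{KS}.

Let $\Gamma=\mathrm{SL}(3,\Z)$. It is infinite and residually finite, and it has property (T). Fix a symmetric probability measure $\nu$ on $\Gamma$ with full support. There is $c<1$ such that $\nu$ has norm at most $c$ in every unitary representation without non-zero invariant vectors.

Let $\overline\Gamma$ be the profinite completion and let $G$ be the compact group $\prod_{n\ge1}\overline\Gamma$. We denote by $L$ its left regular representation, extended to measures. The group von Neumann algebra $\LL(G)$ has the comultiplication $\Delta(L_x)=L_x\otimes L_x$. Let $G_n$ be the subgroup of elements whose first $n$ coordinates are trivial, and put
\[
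p_n=\int_{G_n}L_x\,dx,\qquad B_n=[L_xp_n\mid x\in\Gamma^n].
\]
Here the Haar measure of $G_n$ is normalized, and $\Gamma^n$ sits in the first $n$ coordinates. The $p_n$ are central group-like projections which increase to $1$.

Let $P_n=L_\nu$, with $\nu$ placed in coordinate $n$. The copy of $\Gamma$ in that coordinate has no invariant vectors in the range of $p_n-p_{n-1}$. Hence
\begin{equation}\label{gap}
\norm{P_n(p_n-p_{n-1})}\le c\qquad\text{and}\qquad\lim_k\norm{P_n^kp_n-p_{n-1}}=0.
\end{equation}
So $B_{n-1}\subset B_n$. Let $B$ be the closure of $\bigcup B_n$. Then $(p_n)$ is an approximate unit of $B$, and $Bp_n=B_n$.

\begin{prop}
$(B,\Delta)$ is a separable co-commutative Hopf $C^*$-algebra with the cancellation laws. It has a bounded counit, and an antipode with polar decomposition for which $\tau$ is trivial.
\end{prop}
\begin{proof}
For $x,y\in\Gamma^n$ we have $\Delta(L_xp_n)(1\otimes L_yp_n)=L_xp_n\otimes L_{xy}p_n$. So $\Delta$ restricts to a comultiplication on $B$ with the cancellation laws. The trivial representation of $G$ gives a counit, and the map $R(L_x)=L_{x\inv}$ of $\LL(G)$ preserves $B$. The identity representation is cancellable by \lemref{lem:lcqg}. So $B$ is a Hopf $C^*$-algebra by \lemref{lem:cancellable}.

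It remains to find $U$. Let $\mu_n=\prod_{k>n}\nu^{*k}$, a probability measure on $G_n$. Let $U$ be the decomposable operator $x\mapsto L_x$ on $L^2(G,\mu_0)\otimes L^2(G)$. Then $U(1\otimes p_n)=\sum_{x\in\Gamma^n}e_x\otimes L_xp_n$, where the $e_x$ are orthogonal projections with sum $1$. So $U\in M(\KK(L^2(G,\mu_0))\otimes B)$. It is a unitary corepresentation, and its coefficients are the operators $L_{f\mu_0}$ with $f\in L^1(\mu_0)$. They satisfy \eqref{SU} with $S=R$.

The operators $L_hL_{\mu_n}$, with $n\ge1$ and $h$ a finitely supported measure on $\Gamma^n$, form a dense set of coefficients. For $k>n$ the operator $L_{\mu_n}$ is $P_k^k$ times a contraction. So \eqref{gap} gives
\[
\norm{L_hL_{\mu_n}(1-p_m)}\le c^m\norm{L_h}\qquad\text{for }m\ge n.
\]
Since $L_hL_{\mu_n}p_m\in B_m$, all coefficients lie in $B$. Now take $m=n$ and note that $L_{\mu_n}p_n=p_n$ and $\norm{L_h}=\norm{L_hp_n}$. We see that each $b\in B_n$ has distance at most $c^n\norm b$ from the set of coefficients. As the $B_n$ increase, the coefficients are dense in $B$.
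\end{proof}

\begin{thm}
$(B,\Delta)$ has no Haar weight and no dense multiplier Hopf $^*$-subalgebra.
\end{thm}
\begin{proof}
Let $\varphi$ be a densely defined, lower semi-continuous invariant weight. Choose $a\ge0$ with $\varphi(a)<\infty$ and $\norm{a-p_n}<1/2$. Since $p_n$ is central, $p_n\le2a$. So $\varphi$ is bounded on $B_n$. If $x\in\Gamma^n$ and $x\ne e$, there is a normal state $\omega$ of $\LL(G)$ with $\omega(p_n)=1$ and $\omega(L_x)\ne1$. We have
\[
(\omega\otimes\iota)\Delta(L_xp_n)=\omega(L_x)L_xp_n,
\]
so invariance gives $\varphi(L_xp_n)=0$. By \eqref{gap},
\[
\varphi(p_{n-1})=\lim_k\varphi(P_n^kp_n)=\lim_k\nu^{*k}(e)\,\varphi(p_n).
\]
The regular representation of $\Gamma$ has no invariant vectors, so $\nu^{*k}(e)\le c^k$ and the limit is $0$. Thus $\varphi$ vanishes on every $B_n$, and $\varphi=0$ by lower semi-continuity.

Suppose next that $\A$ is a dense multiplier Hopf $^*$-subalgebra, and take $0\ne a\in\A$. There is $d\in\A$ with $ad=a$, see \cite{LVD}*{Section~2}. Choose $n$ with $\norm{d(1-p_n)}<1$. Then $a=ap_n$. By density there is $b\in\A$ such that $bp_{n+1}$ is invertible in $B_{n+1}$. Since $\Delta(a)(1\otimes b)$ is a finite sum of elementary tensors, so is $\Delta(a)(1\otimes p_{n+1})$.

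Identify $\LL(G)p_{n+1}$ with $\LL(\overline\Gamma^n)\vnt\LL(\overline\Gamma)$. Then $a=a'\otimes\int_{\overline\Gamma}L_y\,dy$ with $a'\ne0$. A locally constant function $u$ on $\overline\Gamma$ defines a normal functional $\omega$ on $\LL(G)$ by $\omega(L_x)=u(x_{n+1})$, and
\[
(\iota\otimes\omega)\bigl(\Delta(a)(1\otimes p_{n+1})\bigr)=a'\otimes\int_{\overline\Gamma}u(y)L_y\,dy.
\]
These elements span an infinite dimensional space, which is a contradiction.
\end{proof}

\begin{rem}
The failure here is milder than in \thmref{thm:main}. The algebra $B$ lies in $\LL(G)$, which does have a Haar weight, but the elements of $B$ which are integrable for it are not dense. For $A$, no invariant lower semi-continuous weight has any finite non-zero value.
\end{rem}

\end{document}
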